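\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\D}{\mathfrak d}
\newcommand{\z}{\mathfrak z}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Monodromy of Steady Rotations and Non-Integrability of Nonholonomic
LR Systems on Compact Lie Groups
\footnote{AMS Subject Classification 37J60, 37J30, 70H07, 34M35}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study LR systems on a compact semisimple Lie group $G$ that reduce to a
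homogeneous space $Q=H\backslash G$. We prove that if the constraints are
nonholonomic and $\dim Q\ge3$, then for an open dense set of inertia operators
the energy and the invariants of the momentum are the only real-analytic first
integrals. For these operators the reduced flow is not integrable, and no time
substitution makes it Hamiltonian for any smooth symplectic form. Thus the
classical Veselova problem is the only nonholonomic system of this class that is
integrable, or Hamiltonizable, for generic inertia.

We also give negative answers to two questions of Fedorov and Jovanovi\'c. For their
special inertia tensor with at least four distinct parameters, the flows on the
Stiefel varieties $V(r,n)$, $2\le r\le n-2$, and the flow with nonhomogeneous
constraints for $r=1$ are neither integrable nor Hamiltonizable. The statement
on Stiefel varieties holds for physical rigid bodies as well.

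The proofs rest on the fact that the monodromy of a steady rotation is generated
by orthogonal reflections.
\end{abstract}

\tableofcontents

\section{Introduction}
An LR system is a nonholonomic system on a Lie group with a left-invariant metric
and right-invariant constraints. Veselov and Veselova \cite{VV} showed that on a
unimodular group such a system preserves a measure. Their basic example is a rigid
body whose angular velocity has a prescribed projection onto an axis fixed in space.
It is integrable for every inertia tensor, and it is Hamiltonian after a time
substitution. For zero projection the latter follows from Chaplygin's theorem
\cite{Ch}, and for an arbitrary projection see \cite{BBM}.

Fedorov and Jovanovi\'c \cite{FJ} reduced LR systems on a compact group $G$ to
homogeneous spaces $H\backslash G$ and proved that the reduced flows keep an
invariant measure. On $SO(n)$ they considered the constraints of rank $r$ of
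Fedorov and Kozlov \cite{FK}, which lead to the Stiefel varieties $V(r,n)$. For $r=1$
and a special inertia tensor they found that the flow becomes an integrable geodesic
flow on $S^{n-1}$ in a new time. This example was developed further in
\cite{FJ3,Jo,GM}, and symmetric physical bodies were integrated in \cite{FGM}, always
with $r=1$.

The authors of \cite{FJ} describe this behavior as exceptional. They ask whether the
flows with $r>1$ can be made Hamiltonian, and whether Hamiltonization and integrability
survive for nonhomogeneous constraints. The integrability for $r>1$ is also recorded
as unknown in \cite[Remark 3.1]{FJ2}. Behind these questions lies a general one: do LR
systems have any hidden structure besides the measure, the energy and the momentum?

We approach it through the monodromy method of Ziglin \cite{Zi}, in the form given to
it by Morales-Ruiz and Ramis \cite{MR} and by Ayoul and Zung \cite{AZ}. In nonholonomic
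mechanics this method has been applied to individual problems, such as the Suslov top
\cite{MP} and the rattleback \cite{DT}. It normally excludes meromorphic integrals of
the complexified system. To reach real-analytic ones, Ziglin \cite{Zi2} used loops that
can be moved close to the real domain. We use instead the fact that polynomial
invariants satisfy equations of finite type, for which we adapt an argument of
Kruglikov and Matveev \cite{KM}.

\paragraph{Contents of the paper.}
In Section 2 we linearize an LR system along a steady rotation. The constraints create
singular points in complex time, and the monodromy around a simple one is a reflection.

In Section 3 we show that certain complex loops preserve all real-analytic tensor
invariants. This gives a single obstruction to both integrability and Hamiltonization.

Section 4 contains the main result, Theorem \ref{generic}. For every nonholonomic pair
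$(G,H)$ with more than two degrees of freedom, a generic LR system has no additional
analytic integral and is neither integrable nor Hamiltonizable.

The special tensor of \cite{FJ} and the tensors of physical bodies are not generic and
need separate arguments. Section 5 treats them on $V(r,n)$, $2\le r\le n-2$. Section 6
treats the special tensor with nonhomogeneous constraints.

\section{Steady rotations of LR systems and their monodromy}
Let $G$ be a compact connected semisimple Lie group. Let $\langle\cdot,\cdot\rangle$ be a
negative multiple of the Killing form, extended bilinearly to $\g^\C$. Let $H$ be a closed
connected subgroup, $\D=\h^\perp$, and $Q=H\backslash G$. We assume that $\h$ is not an
ideal. This means exactly that the right-invariant distribution defined by $\D$ is
nonintegrable.

An inertia operator is a positive symmetric operator $\I$ on $\g$. Put
$\I_g=\Ad_g\I\Ad_g^{-1}$ and $\Omega=\dot gg^{-1}$. The motions of the LR system are the
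curves along which
\begin{equation}\label{LR}
m=\pr_\D\I_g\Omega,\qquad \kappa=\pr_\h\Omega
\end{equation}
are constant \cite{VV,FJ}. The constraints are homogeneous if $\kappa=0$. Relations
(\ref{LR}) determine $\Omega$ from $(g,m,\kappa)$ wherever
$$
\Delta(g)=\det(\pr_\D\I_g|_\D)\ne0,
$$
in particular on $G$. The system commutes with the left action of $H$. It therefore defines
a vector field $X$ on the vector bundle $\mathcal P=H\backslash(G\times\D\times\h)$ over $Q$
and on its subbundle $T^*Q=\{\kappa=0\}$. We write $\mathcal E$ for either bundle.

Multiplying the fibres by a constant multiplies $X$ by that constant. The field $X$ extends
holomorphically to the part of $\mathcal E^\C$ lying over
$U=H^\C\backslash\{g\in G^\C:\Delta(g)\ne0\}$. The known integrals on $T^*Q$ are the energy
$E=\frac12\langle m,\Omega\rangle$ and the $H$-invariant polynomials in $m$.

\paragraph{Integrability and Hamiltonization.}
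The objects in the following definitions need only be given near the zero section of
$\mathcal E$. In each of them $\N$ is an arbitrary smooth positive function.

The flow is {\it integrable} if there are commuting vector fields $X/\N,X_2,\dots,X_k$ with
$\dim\mathcal E-k$ common first integrals $F_i$, where the $X_j$ and $F_i$ are real-analytic
and both families are independent almost everywhere. This is the integrability of
Bogoyavlenskij \cite{Bo} up to a time substitution. It includes Liouville and noncommutative
integrability.

The flow on $T^*Q$ is {\it Hamiltonizable} if $X/\N$ is Hamiltonian for some smooth symplectic
form and some smooth Hamiltonian. Chaplygin's reducing multiplier is a special case.

The flow on $\mathcal P$ is {\it Hamiltonizable} if $X/\N$ is Hamiltonian for a real-analytic
Poisson structure whose symplectic leaves are obtained by fixing the $H$-orbit of $\kappa$.
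This is the situation for $G=SO(3)$ \cite{BBM}.

\paragraph{The variational equation.}
If $[\I_{g_0}\Omega,\Omega]=0$, then $g(t)=e^{t\Omega}g_0$ is a motion, called a {\it steady
rotation} (compare \cite{FGM}). A right translation replaces $\I$ by $\I_{g_0}$, so we may take
$g_0=e$. Put
$$
M=\I\Omega,\quad J=\ad_\Omega,\quad \z=\ker J,\quad V=\z^\perp,\quad
L=\I J-\ad_M,\quad \D_t=e^{-tJ}\D .
$$
We only consider steady rotations for which
\begin{equation}\label{standing}
\Omega\notin\h,\qquad [M,\z]\subset\z\cap\h .
\end{equation}
We use the same letters for vector spaces and their complexifications.

Substitute $g=e^{t\Omega}\exp\xi$ into (\ref{LR}) and keep $m,\kappa$ fixed. To first order,
$\dot\xi\in\D_t$ and $\I\dot\xi+L\xi\perp\D_t$. Thus
\begin{equation}\label{VE}
\dot\xi=-R(t)L\xi ,
\end{equation}
where $R(t)y$ is the vector $u\in\D_t$ with $\I u-y\perp\D_t$. The symmetric operator $R(t)$ is
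meromorphic in $t\in\C$. Its poles are the zeros of $\Delta(t):=\Delta(e^{t\Omega})$.

The Lagrangian $\ell(g,\Omega)=\frac12\langle\I_g\Omega,\Omega\rangle$ has the expansion
\begin{gather}
\ell(\exp\xi,\Omega+u)=\ell(e,\Omega)+\langle M,u\rangle+\tfrac12\ell_2(\xi,u)+\cdots,\label{exp}\\
\ell_2(\xi,u)=\langle L\xi,J\xi\rangle+2\langle L\xi,u\rangle+\langle\I u,u\rangle.\nonumber
\end{gather}
As a function of $u\in\D_t$, the form $\ell_2$ is stationary at $u=-R(t)L\xi$, with the value
$$
\B_t(\xi)=\langle L\xi,J\xi\rangle-\langle L\xi,R(t)L\xi\rangle .
$$
We write $\B=\B_0$.

\begin{lem}\label{refl}
\begin{description}
\item{1).} The elements of $\z$ are constant solutions of (\ref{VE}). The equation and the forms
$\B_t$ descend to $\g/\z\cong V$, and $\B_t$ is a first integral.
\item{2).} At a simple zero $t_0$ of $\Delta(t)$ the equation on $V$ has a simple pole with exponents
$\frac12,0,\dots,0$. Hence the local monodromy is a reflection. The solutions it fixes are holomorphic
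at $t_0$. The solution it reverses, called its root, is $\sqrt{t-t_0}$ times a holomorphic function.
\end{description}
\end{lem}

\noindent{\it Proof.} By (\ref{standing}), $L\z\subset\z\cap\h$, which is orthogonal to every $\D_t$.
The form $\langle L\xi,J\eta\rangle$ is symmetric because $\ad_M$ commutes with $J$. So everything
descends to $\g/\z$. By stationarity, we may differentiate $\B_t=\ell_2(\xi,u)$ using $\dot\xi=u$ and
$\dot u=-Ju$. The result is
$2\langle Lu,J\xi+u\rangle-2\langle L\xi+\I u,Ju\rangle=0$.

At a simple zero the form $\I|_{\D_{t_0}}$ has a one-dimensional kernel $\C u$, and the residue of $R$ is
$u\otimes u/c$, where $c=-2\langle\I u,Ju\rangle\ne0$. The residue of $-RL$ then has rank one and trace
$-\langle u,Lu\rangle/c=-\langle u,\I Ju\rangle/c=\frac12$. The lemma is proved.
\medskip

If $M=\Omega$, we put $K=\I-1$ and $\mu=J\xi\in V$. Then
\begin{equation}\label{VEK}
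\dot\mu=-JR(t)K\mu,\qquad \B_t=\langle K\mu,\mu\rangle-\langle K\mu,R(t)K\mu\rangle .
\end{equation}

\paragraph{Two monodromy groups.}
Let $\Gamma\subset GL(V)$ be the monodromy group of (\ref{VE}) on $\C\setminus\{\Delta(t)=0\}$, with
base point $t=0$. Call a loop $\gamma$ in this set {\it admissible} if its image under
$t\mapsto e^{t\Omega}$ is contractible in $G^\C\setminus\{\Delta=0\}$. The admissible loops define a
normal subgroup $\Lambda\subset\Gamma$. A bar will denote Zariski closure.

Suppose that $e^{t\Omega}$ is periodic. Since $\pi_1(G)$ is finite, it has a period $\tau$ for which the
loop $e^{t\Omega}$, $0\le t\le\tau$, is contractible in $G$. Let $T$ be the transport of solutions along
$[0,\tau]$. It normalizes $\Gamma$ and preserves $\B$.

\begin{lem}\label{comm}
Let $W\subset V$ be invariant under $\Gamma$ and $T$, with $\dim W\ge3$ and $\B|_W$ nondegenerate.
Suppose that $\overline{\Gamma|_W}\supset SO(W)$ and that one of the following holds:
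\begin{description}
\item{1).} $\Ad_T$ is not the identity on any simple ideal of $so(W)$;
\item{2).} $\overline{\Gamma|_W}=O(W)$ and $T|_W\ne\pm1$.
\end{description}
Then $\overline{\Lambda|_W}\supset SO(W)$.
\end{lem}

\noindent{\it Proof.} Given a loop $\gamma$, follow in turn $[0,\tau]$, the loop $\gamma+\tau$, the segment
$[\tau,0]$, and $\gamma$ reversed. This loop is admissible, because its image is a commutator with a
contractible loop. So $\Lambda$ contains the commutators of $T$ with the elements of $\Gamma$. The Lie
algebra of $\overline{\Lambda|_W}$ is therefore an ideal of $so(W)$ containing $(\Ad_T^{-1}-1)so(W)$.
This settles case 1). In case 2) the ideal is nonzero and $O(W)$-invariant, hence it is all of $so(W)$.
\medskip

We shall also use the well-known fact that Zariski density is an open condition.

\begin{lem}\label{open}
Let $\dim W\ge3$. A Zariski dense subgroup of $SO(W)$ contains a finite tuple with a Zariski neighborhood
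in which every tuple generates a dense subgroup.
\end{lem}

\noindent{\it Proof.} By Jordan's theorem, there is an integer $j\ge1$ such that $a^j$ and $b^j$ commute
whenever $a,b$ lie in a finite subgroup of $GL(so(W))$. Choose elements whose adjoint operators span the
same linear space as $\Ad SO(W)$. Add a pair $a,b$ such that $\Ad_a^j$ and $\Ad_b^j$ do not commute on any
simple ideal. Both conditions are Zariski open. By the first, the Lie algebra of the closure of the generated
group is an ideal. By the second, this ideal projects nontrivially to each simple ideal.

\section{Tensor invariants and admissible loops}
A tensor invariant is a tensor field $\Theta$ on $\mathcal E$ with $\mathcal L_X\Theta=0$. We call it polynomial
if its components are polynomials on the fibres with smooth coefficients. For first integrals the next lemma is
classical, and the interpolation in its proof is taken from \cite{KM}.

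\begin{lem}\label{cont}
A polynomial tensor invariant is real-analytic. It can be continued holomorphically, as a polynomial invariant,
along every path in $U$ that starts in $Q$.
\end{lem}

\noindent{\it Proof.} Fix $q_0\in U$. Choose local fibre coordinates $v=(v',v'')$ such that the velocity of the base
point $q$ is an invertible linear function of $v'$ when $v''=0$. The time-one map $\phi$ of $X$ is defined near the
zero section. Let $y$ be the base point of $\phi(q,v)$. Then $(q,y,v'')$ are coordinates near $(q_0,0)$. Let them range
over a product of balls $B\times B\times B''$.

Suppose that $\Theta$ is a holomorphic polynomial invariant over a ball $B_1\subset B$. The field $\phi^*\Theta$ is
holomorphic on the connected set $\{y\in B_1\}$, and it equals $\Theta$ near the zero section over $B_1$. So its
derivatives of high order in $v$ vanish on this whole set. Thus it is polynomial on each fibre over $B$, and it extends
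$\Theta$ to $B$. Since $B$ does not depend on $B_1$, continuation along paths follows.

If $\Theta$ is only smooth, use the same coordinates in the real domain. For fixed $(y,v'')$, the value of
$\Theta=\phi^*\Theta$ is analytic in $q$, because $\Theta$ is polynomial on the fibre over $y$. Finitely many such values
determine the coefficients of $\Theta$ by interpolation. The lemma is proved.
\medskip

Let $x\in\mathcal E$ be the initial point of a steady rotation, and let $\gamma$ be a loop in $\C\setminus\{\Delta(t)=0\}$.
Following the solutions along $\gamma$ gives a germ $\phi_\gamma$ of a biholomorphism of $\mathcal E^\C$. It fixes $x$,
because $e^{t\Omega}$ is entire, and it preserves $X$. Rescaling $\Omega$ does not change $\Gamma$ or $\Lambda$, so $x$ may
be taken as close to the zero section as we like.

\begin{prop}\label{inv}
Let $\Theta$ be a tensor invariant that is polynomial, or real-analytic near the zero section. In the second case let $x$ be
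close enough to the zero section. Then $\phi_\gamma^*\Theta=\Theta$ for every admissible $\gamma$.
\end{prop}

\noindent{\it Proof.} If $\Theta$ is polynomial, continue it along the image of $\gamma$ by Lemma \ref{cont}. It stays invariant
under the flow, and it returns to itself because the image is contractible in $U$. In the analytic case expand $\Theta$ into terms
that are homogeneous under dilations of the fibres. Since $X$ is homogeneous, each term is a polynomial invariant. The series
converges in a complex neighborhood of $x$, which proves the claim.

\begin{thm}\label{crit}
Suppose that for some steady rotation there is a $\Lambda$-invariant subspace $W\subset V$ such that $\dim W\ge3$, the form
$\B|_W$ is nondegenerate, $\overline{\Lambda|_W}\supset SO(W)$, and all composition factors of $V/W$ have dimension at most two.
Then the flow on $\mathcal P$ is neither integrable nor Hamiltonizable. If $\Omega\in\D$, the same is true of the flow on $T^*Q$.
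\end{thm}

\noindent{\it Proof.} Consider the group of the linear maps $d\phi_\gamma(x)$ with admissible $\gamma$. Upstairs these maps preserve
$m$ and $\kappa$, act on $\g$ by the monodromy of (\ref{VE}), and fix $\z$ and the tangent space of the $H$-orbit pointwise. So $W$
occurs exactly once as a composition factor of $T_x\mathcal E$. It also occurs in the tangent space of the level of $\kappa$ (modulo $H$).
By (\ref{standing}), $X(x)\ne0$.

{\it Integrability.} Suppose that the flow is integrable. Since $[X,X_j]$ is proportional to $X$, the bivectors $X\wedge X_j$ are analytic
tensor invariants. The $F_i$ and $X_j$ descend to the local space of orbits $\Sigma$ at $x$. By Proposition \ref{inv} they are preserved by
the maps that the $\phi_\gamma$ induce on $\Sigma$.

We now follow \cite{MR,AZ}. Regard the $X_j$ as fibrewise linear functions on $T^*\Sigma$. Together with the $F_i$ they give $\dim\Sigma$
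independent functions in involution. Ziglin's lemma \cite{Zi} states that, given independent holomorphic germs, one can find equally many
polynomials in them whose lowest homogeneous terms are algebraically independent. These lowest terms are in involution and are invariant
under the cotangent lifts of the linear maps $d\phi_\gamma$. So the Lie algebra of the closure of this linear group consists of Hamiltonian fields
tangent to a Lagrangian fibration, and it is abelian. This is impossible, since it maps onto $so(W)$.

{\it Hamiltonization on $\mathcal P$.} Let $\Xi$ be the Poisson bivector and $\mathcal H$ the Hamiltonian. Then $\mathcal L_X\Xi$ is divisible by $X$,
so $X\wedge\Xi$ is a tensor invariant. Hence the $d\phi_\gamma$ preserve the image of $\Xi$ in $\wedge^2(T_x\mathcal E/X)$. This bivector is nondegenerate
on its support $(T_x\mathcal L\cap\ker d\mathcal H)/X$, where $\mathcal L$ is the leaf through $x$. The support has codimension one in $T_x\mathcal L/X$.
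It is therefore a symplectic module in which $W$ occurs exactly once.

Restrict this module to a Levi subgroup of the Zariski closure. Then $W$ becomes a self-dual isotypic component, so it carries an invariant symplectic form.
But $SO(W)$ preserves no nonzero skew form on $W$.

{\it Hamiltonization on $T^*Q$.} Suppose that $i_X\varpi=\N d\mathcal H$ with smooth data. Expand at the zero section, and denote by a subscript the weight under
dilations of the fibres. Weight $0$ gives $d\mathcal H_0=0$. Weight $1$ gives $i_X\varpi_0=\N_0d\mathcal H_1$. The left side has no $dp$ terms, so $\mathcal H_1=0$, and
then $\varpi_0=0$. Weight $2$ gives $i_X\varpi_1=\N_0d\mathcal H_2$.

The form $\varpi_1$ is closed. Its $dp\wedge dq$ block depends only on $q$, and this block is invertible because $\varpi$ is nondegenerate and $\varpi_0=0$. So
$\Xi=\varpi_1^{-1}$ is a polynomial Poisson bivector, and the previous argument applies. The theorem is proved.

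\section{Generic LR systems on homogeneous spaces}
If $\dim Q=2$, the reduced system is the classical Veselova problem. It is integrable and Hamiltonizable for every $\I$. In all other cases the opposite holds generically.

\begin{thm}\label{generic}
Let $G$ be a compact connected semisimple Lie group, and let $H$ be a closed connected subgroup such that $\h$ is not an ideal and $\dim Q\ge3$. Then there is an open set
of inertia operators of full measure for which the following holds.
\begin{description}
\item{1).} Every first integral on $T^*Q$ that is real-analytic near the zero section, or polynomial in the momenta with smooth coefficients, is functionally dependent on the
energy and the $H$-invariant polynomials in $m$.
\item{2).} The flow on $T^*Q$ is neither integrable nor Hamiltonizable.
\end{description}
\end{thm}

The proof takes up this section. We show that generically $\overline\Lambda\supset SO(V)$. A perturbation of the bi-invariant metric of rank one produces three reflections in
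general position, and the Weyl group then carries their effect to all root spaces of $so(V)$.

\paragraph{Choice of the angular velocity.}
Let $\D^0$ be the open dense set of those $\Omega\in\D$ for which $\dim\z$ and $\dim(\z\cap\h)$ are minimal. Let $Z$ be the centralizer of $\Omega$ in $G$, which is connected,
and let $Z_H$ be the identity component of $Z\cap H$. Put $P_t=\pr_V\pr_{\D_t}|_V$. The first assertion below is standard, see \cite{BJ}.

\begin{lem}\label{reg}
\begin{description}
\item{1).} For $\Omega\in\D^0$ we have $[\z,\z]\subset\h$. So (\ref{standing}) holds whenever $M\in\z$, and $Z/Z_H$ is a torus.
\item{2).} The $\Omega$ for which $e^{t\Omega}$ is periodic are dense in $\D^0$. So are those for which it is dense in $Z/Z_H$.
\item{3).} For $\Omega\in\D^0$ we have $\dim V\ge4$. The operator $P_t$ is not constant, and its mean value $\bar P$ is positive definite.
\end{description}
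\end{lem}

\noindent{\it Proof.} 1). For $v\in\D$ and small $\varepsilon$, the rank of the form $\langle\Omega+\varepsilon v,[\cdot,\cdot]\rangle$ cannot exceed its rank at $\varepsilon=0$.
So $\langle v,[\cdot,\cdot]\rangle$ vanishes on the kernel $\z$.

2). The orthogonal complement $\mathfrak a$ of $\z\cap\h$ in $\z$ is central in $\z$ and contains $\Omega$. It is the Lie algebra of a torus, because the Killing form is rational.
Write $\Omega'\in\D$ near $\Omega$ as $\Ad_{\exp\xi}\zeta$, with small $\xi\in V$ and with $\zeta\in\z$ near $\Omega$. By minimality, the centralizer of $\zeta$ is $\z$. Hence the
image of the differential of $\Omega'\mapsto\zeta$ is the orthogonal complement in $\z$ of $\z\cap\Ad_{\exp\xi}^{-1}\h$.

These intersections are Lie algebras of closed subgroups of $Z$ containing $[Z,Z]$, and they vary continuously. There are only countably many such subgroups, so the intersections are
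constant. Thus $\Omega'\mapsto\zeta$ is a submersion into $\mathfrak a$, where both kinds of elements are dense.

3). If $\dim V\le2$, then $\D$ lies in an ideal isomorphic to $so(3)$. Since $\dim\D\ge3$, both $\D$ and $\h$ would be ideals.

Next, $J\h\subset\D$, so $C=\pr_V\pr_\h|_V$ satisfies $CJC=0$. If $P_t$ is constant, then $C$ commutes with $J$, and hence $C=0$. Then $\h\subset\z$. By minimality this holds for all
$\Omega\in\D$, so $\h$ is an ideal, which we excluded.

Finally, if $\langle\bar P\eta,\eta\rangle=0$ for a real $\eta\in V$, then $e^{tJ}\eta\in\h$ for all $t$. So $J\eta\in\h\cap\D=0$ and $\eta=0$. The lemma is proved.
\medskip

From now on fix $\Omega\in\D^0$ with periodic $e^{t\Omega}$. We first consider the operators $\I=1+K$, where $K$ is a complex symmetric operator on $V$, extended by zero to $\z$.
The variational equation is then (\ref{VEK}).

\paragraph{A perturbation of rank one.}
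Let $\sigma>0$ be the highest frequency of the trigonometric polynomial $P_t$, and let $P_{\pm}$ be the coefficients of $e^{\pm i\sigma t}$. The operators $\bar P,P_+,P_-$ are linearly
independent, since they have different weights for the commutator with $J$. We claim that
\begin{equation}\label{three}
\dim\Span\{P_ts:\ t\in\R\}\ge3\qquad\text{for generic } s\in V .
\end{equation}
Indeed, choose a real basis in which the symmetric forms $\bar P,\ \mathrm{Re}\,P_+,\ \mathrm{Im}\,P_+$ have matrices $1,D,D'$ with $D$ diagonal. Suppose that $s,Ds,D's$ are always
dependent. For all indices $i$ but at most one, $D$ is not scalar on the hyperplane $s_i=0$, so $D'$ preserves this hyperplane. Being symmetric, $D'$ is then diagonal. Taking
$s=(1,\dots,1)$ gives $D'\in\Span(1,D)$, a contradiction.

Choose a real $s$ that satisfies (\ref{three}) and $\langle P_+s,s\rangle\ne0$. Scale it so that $f(t)=1+\langle P_ts,s\rangle$ has simple zeros.

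\begin{lem}\label{rank1}
For $K=s\otimes s$ there are three linearly independent roots, no two of which are $\B$-orthogonal.
\end{lem}

\noindent{\it Proof.} Here $\Delta=f$. With $y=\langle s,\mu\rangle$, formulas (\ref{VEK}) become
$$
\dot\mu=-\frac yf\,JP_ts,\qquad \B_t=\frac{y^2}f .
$$
The solutions with $y=0$ are constant. All other solutions, including the roots, have $y=c\sqrt f$ with $c\ne0$. So no two roots are orthogonal.

Suppose that the roots span a space of dimension at most two. The constant solutions in this space form a subspace $V_0$ with $\dim V_0\le1$. Take a root $\mu(t)$ and a vector
$\eta\perp V_0$, and put $\psi=\langle\eta,\mu\rangle/y$. After continuation along any path to any zero of $f$, the solution $\mu$ differs from a multiple of the local root by an element of
$V_0$. By Lemma \ref{refl}, $\psi$ is holomorphic at that zero. So $\psi$ is entire, and it satisfies
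$$
f\dot\psi+\tfrac12\dot f\psi=-\langle\eta,JP_ts\rangle .
$$
The homogeneous equation has no nonzero entire solution, so $\psi$ is periodic. In the variable $e^{2\pi it/\tau}$ the equation has regular singularities at $0$ and $\infty$, so $\psi$ is a
trigonometric polynomial. If its highest frequency $\nu$ were positive, the left side would contain the frequency $\nu+\sigma$, with a coefficient proportional to $\nu+\sigma/2\ne0$. The right
side has no frequency above $\sigma$. The same argument applies to the lowest frequency, so $\psi$ is constant.

Thus $\langle\eta,JP_ts\rangle\in\C\dot f$ for all $\eta\perp V_0$. The functions $\langle\eta,JP_ts\rangle$, $\eta\in V$, therefore span at most two dimensions. This contradicts (\ref{three}).

\paragraph{Density of the reflection group.}
\begin{lem}\label{dense}
For some complex $K$ the form $\B$ is nondegenerate and $\overline\Gamma=O(V)$.
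\end{lem}

\noindent{\it Proof.} Let $\mathcal U$ be the set of those $K$ for which $\Delta(0)\ne0$, the form $\B$ is nondegenerate, and the trigonometric polynomial $\Delta(t)$ has simple zeros and its
generic extreme frequencies. This set is Zariski open.

It is also nonempty. For fixed $t$, the form $\I|_{\D_t}$ is the identity on $\D\cap\z$, and its block on the orthogonal complement runs through all symmetric matrices as $K$ varies. Symmetric
matrices of corank at least two have codimension three. By Sard's theorem, the zeros of $\Delta$ are therefore simple for generic $K$. Also, $\B$ is nondegenerate for small generic $K$.

The set $\mathcal U$ is connected, and the zeros of $\Delta$ move in it without colliding. So the reflections and their root lines continue holomorphically along all paths in $\mathcal U$. The three
roots of Lemma \ref{rank1} persist for nearby $K$. By continuation, near every point of $\mathcal U$ there are three roots that are generically independent and pairwise non-orthogonal.

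Now let $K$ be small. By (\ref{VEK}),
\begin{equation}\label{Tsmall}
\log T=-\tau J\bar PK+O(K^2).
\end{equation}
The operator $J\bar P$ is skew and invertible, so the operators $J\bar PK$ fill a symplectic Lie algebra. Put $\dim V=2N$. Over the regular semisimple elements of this algebra, the labelings of the
eigenvalues as $\pm a_1,\dots,\pm a_N$ form a connected covering, since the Weyl group consists of all signed permutations.

Take a relatively compact connected open set over which this covering is still connected, and multiply it by a small number. We obtain a connected open set $\mathcal O$ of operators $K$ on which $T$ has
simple eigenvalues $e^{\pm a_j}$ and the covering by labelings is connected. The covering stays connected over $\mathcal O\cap\mathcal U$. Let $v_\alpha$, $\alpha=\pm1,\dots,\pm N$, be the eigenvectors of $T$.
The planes $\Span(v_\alpha,v_{-\alpha})$ are mutually $\B$-orthogonal.

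An integer relation $\sum n_ja_j\in2\pi i\mathbb Z$ that held identically would survive every change of signs, so it would be trivial. Hence, outside a countable union of proper analytic subsets, the powers of
$T$ are dense in a maximal torus of $SO(V)$. Let $\mathfrak t$ be the Lie algebra of this torus.

Our three roots cannot each lie in one of the planes above. They would have to lie in the same plane, which contradicts their independence. So some root $b=\sum b_\alpha v_\alpha$ has
$b_\alpha b_\beta\not\equiv0$ for a pair $\alpha\ne\pm\beta$. Signed permutations act transitively on such pairs. Continuing along loops in $\mathcal O\cap\mathcal U$, we obtain such a root for every pair.
Fix $K$ at which all these products are nonzero and $T$ is generic as above.

Let $\mathfrak l$ be the Lie algebra of the closure of the group generated by $\Gamma$ and $T$. It contains $\mathfrak t$. Identify $so(V)$ with $\wedge^2V$ by means of $\B$. If $\varrho$ is the reflection
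with unit root $b$ and $Y\in\mathfrak t$, then
$$
\varrho Y\varrho-Y=2\,b\wedge Yb\in\mathfrak l .
$$
For generic $Y$, the coefficient of $v_\alpha\wedge v_\beta$ in this element is a nonzero multiple of $b_\alpha b_\beta$. Since $\mathfrak l$ is $\mathfrak t$-invariant, it contains all the root vectors
$v_\alpha\wedge v_\beta$. So $\mathfrak l=so(V)$. Finally, $\overline\Gamma$ is a normal subgroup of $O(V)$ containing a reflection, so it equals $O(V)$. The lemma is proved.

\paragraph{Proof of Theorem \ref{generic}.}
Let $\mathcal S$ be the cone of all inertia operators. Let $\mathcal S_\Omega\subset\mathcal S$ be defined by $\I\Omega\in\z$, a linear condition of codimension $\dim V$. Call $\I\in\mathcal S_\Omega$
{\it good} if the forms $\B$ and $\langle L\xi,J\xi\rangle$ are nondegenerate on $V$ and $\overline\Lambda\supset SO(V)$.

{\it Step 1: good operators contain an open subset of $\mathcal S_\Omega$ of full measure.}
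In the complex linear span of $\mathcal S_\Omega$, consider the Zariski open set where $\Delta(0)\ne0$, the form $\B$ is nondegenerate, and $\Delta(t)$ has its generic extreme frequencies and number of distinct
zeros. The monodromy continues holomorphically along paths in this connected set. By Lemmas \ref{dense} and \ref{open}, near each of its points there is a nonzero holomorphic function off whose zero set
$\overline\Gamma=O(V)$.

By (\ref{VEK}) and (\ref{Tsmall}), the two forms are nondegenerate and $T\ne\pm1$ for small generic real $K$. By analyticity, the same holds on an open subset of $\mathcal S_\Omega$ of full measure. Now apply
Lemma \ref{comm}.

{\it Step 2: conjugation.}
The map $G\times_Z\mathcal S_\Omega\to\mathcal S$, $(g,\I)\mapsto\I_g$, is proper, and the two manifolds have equal dimension. It is onto, because $[\I\omega,\omega]=0$ at a maximum point $\omega$ of
$\langle\I\omega,\omega\rangle$ on the adjoint orbit of $\Omega$.

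Consider the operators in $\mathcal S_\Omega$ that have no $Z$-conjugate in the open set of Step 1. They form a closed $Z$-invariant null set, so their conjugates form a closed null set in $\mathcal S$. Every
other inertia operator is conjugate to a good one, and conjugate operators define isomorphic systems. So we may assume that $\I$ is good. Item 2) then follows from Theorem \ref{crit} with $W=V$.

{\it Step 3: nearby steady rotations.}
The steady rotations with angular velocity $\Omega'$ start at the critical points of $\ell(\cdot,\Omega')$. This function is invariant under left translations by the centralizer of $\Omega'$. For $\Omega'\in\D$
near $\Omega$, the orbits of the centralizer are transversal to $\exp V$. By (\ref{exp}) and the nondegeneracy of $\langle L\xi,J\xi\rangle$, there is a critical point $g(\Omega')\in\exp V$ depending analytically
on $\Omega'$.

Since $\B$ is nondegenerate, so is the form $\ell_2$ on $V\oplus\D$. Hence the momentum $m(\Omega')=\partial\ell/\partial\Omega'$ of this steady rotation is a local diffeomorphism of $\D$.

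Finitely many admissible loops stay admissible under small changes of $\Omega'$ and $g(\Omega')$. By Lemma \ref{open}, $\overline\Lambda\supset SO(V)$ for all these steady rotations, periodic or not. By Lemma
\ref{reg}, those that are dense in $Z/Z_H$ have momenta that are dense in an open subset of $\D$.

{\it Step 4: first integrals.}
Let $F$ be a first integral. Passing to homogeneous terms, we may assume that it is polynomial. Lift it to $G\times\D$. Take one of the dense steady rotations of Step 3, move its initial point to $e$, and fix its
momentum $m$.

By item 1) of Lemma \ref{reg}, every point of $Z$ is the initial point of a steady rotation with the same $\Omega$ and $m$, and $Z_H$ fixes $m$. The functions $F$ and $E$ on $G$ are invariant under the flow and under
$Z_H$, and the orbit of $e$ under both is dense in $Z$. Since $E=\max_{\Omega'\in\D}(\langle m,\Omega'\rangle-\ell(g,\Omega'))$, formula (\ref{exp}) gives
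$$
E(\exp\xi)=E(e)-\tfrac12\B(\xi)+\cdots .
$$

We now argue by induction, as in Poincar\'e's theorem. Suppose that $\Psi$ is the difference of $F$ and a polynomial in $E$, and that $\Psi$ vanishes at $e$ to order at least $j$. By density, it does so along all of $Z$.
Its Taylor term of degree $j$ at $e$ is then a polynomial on $\g/\z$. By Proposition \ref{inv}, this polynomial is invariant under $\Lambda$, hence under $SO(V)$. So it is zero for odd $j$ and a multiple of $\B^{j/2}$ for
even $j$. Subtracting a multiple of $(E-E(e))^{j/2}$ if necessary, we raise the order of vanishing.

Thus the Taylor series of $F$ at $e$ is a formal power series in $E-E(e)$. By analyticity, $d_gF\wedge d_gE=0$ on $G$. This holds for a set of momenta that is dense in an open set, hence for all $m$. So near a generic point
$F$ is a function of $E$ and $m$. Being $H$-invariant, it is a function of $E$ and of the invariants of $m$. The theorem is proved.

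\section{Veselova systems on Stiefel varieties}
Now let $G=SO(n)$. We write $x\wedge y=xy^T-yx^T$ and normalize the scalar product so that the $e_i\wedge e_j$ are orthonormal. The constraints of rank $r$ correspond to $\h=\wedge^2\mathcal F$, where
$\mathcal F\subset\R^n$ has dimension $n-r$. Then $Q=V(r,n)$.

Let $\I(e_i\wedge e_j)=\I_{ij}\,e_i\wedge e_j$, and suppose that after renumbering
\begin{equation}\label{ineq}
\I_{12}<\I_{1j}<\I_{2j}\quad(j=3,4),\qquad \I_{i3}<\I_{i4}\quad(i=1,2).
\end{equation}
The special tensor of \cite{FJ} is $\I_{ij}=A_iA_j$, up to a factor. A physical body has $\I_{ij}=A_i+A_j$. Both satisfy (\ref{ineq}) as soon as four of the positive numbers $A_i$ are distinct: take $A_1<A_2<A_3<A_4$.

\begin{thm}\label{stiefel}
Let $2\le r\le n-2$, and let $\I$ satisfy (\ref{ineq}). Then the reduced LR flow on $T^*V(r,n)$ is neither integrable nor Hamiltonizable. In particular, this holds for the special tensor and for every physical body,
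provided that at least four of the $A_i$ are distinct.
\end{thm}

The range of $r$ cannot be enlarged. For $r=1$ the special tensor is integrable and Hamiltonizable \cite{FJ}, and for $r=n-1$ there are no constraints.

\paragraph{The steady rotation.}
Normalize $\I_{12}=1$ and take $\Omega=e_1\wedge e_2$, so that $M=\Omega$. Then $V$ is the sum of the planes $V_j=\Span(e_1\wedge e_j,e_2\wedge e_j)$, $j\ge3$. On each of them $J$ is a rotation by a right angle.
Put $W=V_3\oplus V_4$ and
$$
S=1-\I^{-1},\qquad S_{ij}=1-1/\I_{ij},\qquad \lambda_j=\sqrt{S_{1j}S_{2j}}\quad(j=3,4).
$$
By (\ref{ineq}), $0<\lambda_3<\lambda_4<1$.

Choosing the initial position of the body amounts to choosing $\mathcal F$. We take
$$
\mathcal F=\Span(e_1,w,e_5,\dots,e_{n-r+2}),\qquad w=w_3e_3+w_4e_4,\quad |w|=1 .
$$
This is where $2\le r\le n-2$ is used. Then $\Omega\in\D$. The subspace $e^{-tJ}\h$ is the sum of its intersections with $W$, with the $V_j$ for $j\ge5$, and with $\z$. So (\ref{VEK}) splits into a system on $W$ and
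two-dimensional systems. With $\chi(t)=(e^{-t\Omega}e_1)\wedge w$, the system on $W$ is
\begin{equation}\label{block}
\dot\mu=-J\nu,\qquad \nu=S\mu+c\,\I^{-1}\chi,\qquad\langle\nu,\chi\rangle=0 ,
\end{equation}
where the last equation determines $c$.

This system has period $\pi$. Let $T_\pi$ be the transport along $[0,\pi]$. We may take $T=T_\pi^4$. The singular points are the zeros of $\langle\chi,\I^{-1}\chi\rangle$. By (\ref{ineq}) there are two of them modulo
$\pi$, and they are simple. System (\ref{block}) is the variational equation for $n=4$, $r=2$, so by Lemma \ref{refl} its local monodromies are reflections. The form $\B$ is positive definite on real vectors of $W$,
because $R(0)\le\I^{-1}$ gives $\B(\mu)\ge\langle S\mu,\mu\rangle$.

If $w=e_j$, then (\ref{block}) splits further. On the plane other than $V_j$ it is $\dot\mu=-JS\mu$. On $V_j\cong\R^2$ it is
\begin{equation}\label{ves}
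\dot\mu=-\frac{\langle Kq,\mu\rangle}{1+k}\,Jq,\qquad k=\langle Kq,q\rangle,
\end{equation}
where $q$ is a unit vector with $\dot q=-Jq$.

\begin{lem}\label{rot}
The transport of (\ref{ves}) along $[0,\pi]$ has the eigenvalues $e^{\pm i\pi\rho_j}$, where $0<\rho_j<\lambda_j$ and $\rho_3<\rho_4$.
\end{lem}

\noindent{\it Proof.} Let $K_1,K_2>0$ be the eigenvalues of $K$ on $V_j$, and let $d=\sqrt{K_1K_2}$. Put
$$
x=\frac{\langle Kq,\mu\rangle}{\sqrt{k(1+k)}},\qquad y=\frac{d\,\langle Jq,\mu\rangle}{\sqrt k},\qquad \theta=\frac d{k\sqrt{1+k}} .
$$
Then $\B_t=x^2+y^2$. The identity $Kq=kq-\frac12\dot kJq$ gives $\dot y=\theta x$, and hence $\dot x=-\theta y$. Since $q(\pi)=-q(0)$ and $\int_0^\pi(d/k)\,dt=\pi$, we get
$$
\pi\rho_j=\pi-\int_0^\pi\theta\,dt=\int_0^\pi\frac{d}{\sqrt{1+k}\,(1+\sqrt{1+k})}\,dt<\int_0^\pi\frac{d}{1+k}\,dt=\pi\lambda_j .
$$
In the variable $\varphi$ with $\dot\varphi=d/k$ we have $\int\theta\,dt=\int_0^\pi(1+k)^{-1/2}d\varphi$, where $1/k=\cos^2\varphi/K_1+\sin^2\varphi/K_2$. So $\rho_j$ increases with $K_1$ and $K_2$. The lemma is proved.
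\medskip

Thus $T_\pi$ has the angles $\pi\lambda_3,\pi\rho_4$ at $w=e_4$, and the angles $\pi\rho_3,\pi\lambda_4$ at $w=e_3$. All of them lie in $(0,\pi)$, and the largest occurs only in the second pair. So the spectrum of $T_\pi$ is not
constant in $w$. By analyticity, $T\ne\pm1$ except for finitely many $w$.

\paragraph{Exponents at infinity.}
In the variable $e^{2it}$, system (\ref{block}) has simple poles at $0$ and $\infty$. The limiting equations are obtained by replacing $\chi$ with $\chi_0=(e_1\pm ie_2)\wedge w$. This vector is isotropic, and
$J\chi_0=i\varsigma\chi_0$ with $\varsigma=\pm1$. A limiting solution $e^{i\lambda t}\mu$ satisfies
$$
(S-i\lambda J)\mu=-c\,\I^{-1}\chi_0,\qquad\lambda\langle\chi_0,\mu\rangle=0 .
$$
Since $\I^{-1}\chi_0=(1+\varsigma\lambda)\chi_0-(S-i\lambda J)\chi_0$, such a solution exists if
$$
\lambda\,(1+\varsigma\lambda)\sum_{j=3,4}\frac{w_j^2\,(S_{2j}-S_{1j})}{\lambda_j^2-\lambda^2}=0 .
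$$
For $w_3w_4\ne0$ this gives all four exponents, namely $0$, $-\varsigma$ and $\pm\lambda_*$. Here $\lambda_3<\lambda_*<\lambda_4$, and $\lambda_*\to\lambda_3$ as $w\to e_4$. There are no resonances. So the monodromy $T_\infty$
around the end $t=i\infty$ of the cylinder $\C/\pi\mathbb Z$ has the simple eigenvalues $1,-1,e^{\pm i\pi\lambda_*}$. Let $\Pi$ be the sum of the last two eigenlines. For $w=e_4$ we have $\Pi=V_3$.

\paragraph{Proof of Theorem \ref{stiefel}.}
Choose $w\ne e_4$ close to $e_4$ such that $\lambda_*$ is irrational and $T\ne\pm1$. Then $\pm1$ are not eigenvalues of $T_\pi$. Let $\hat\Gamma\subset O(W)$ be the monodromy group of (\ref{block}) on the cylinder. It is
generated by $T_\infty$ and two reflections, it contains $T_\pi$, and $\Gamma|_W$ is normal in it.

{\it There is no invariant line.} The group would act on a non-isotropic invariant line by $\pm1$, which is impossible for $T_\pi$. An isotropic invariant line is an eigenline of $T_\infty$ in $\Pi$, and the reflections fix it
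pointwise. It therefore consists of entire solutions with $\mu(t+\pi)=e^{i\pi\lambda}\mu(t)$, where $\lambda=\pm\lambda_*$.

At both ends of the cylinder, the only exponent with this multiplier is $\lambda$. So $e^{-i\lambda t}\mu(t)$ is bounded and hence constant. Then $e^{-i\lambda t}(\nu-S\mu)$ is constant too. It is parallel to
$\I^{-1}\chi(t)$ for all $t$, so it vanishes. Thus $\dot\mu=-JS\mu$, and $\lambda=\pm\lambda_3$ or $\pm\lambda_4$. This is a contradiction.

{\it The plane $\Pi$ is not invariant.} For $w=e_4$ both reflections are the identity on $\Pi$. If $\Pi$ were invariant, they would act on it by involutions close to the identity, hence trivially. The eigenlines of $T_\infty$ in
$\Pi$ would then be invariant.

{\it Conclusion.} An invariant plane is spanned by eigenlines of $T_\infty$. So it is $\Pi$ or $\Pi^\perp$, or else its radical is an invariant line. An invariant hyperplane has an invariant orthogonal line. Thus $\hat\Gamma$
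is irreducible, and the Lie algebra $\mathfrak l$ of its closure is reductive.

Since $\lambda_*$ is irrational, $\mathfrak l\supset so(\Pi)$. A reflection interchanges the two simple ideals of $so(4)$. So $\mathfrak l$ is abelian, or is the stabilizer $so(3)$ of a non-isotropic vector, or is $so(W)$. In the
first case $\hat\Gamma$ preserves the pair $\{\Pi,\Pi^\perp\}$. Neither a reflection nor $T_\infty$ interchanges these planes, so $\Pi$ would be invariant. In the second case there would be an invariant line. Hence
$\mathfrak l=so(W)$.

The closure of $\Gamma|_W$ is normal in $O(W)$ and contains a reflection, so it equals $O(W)$. Lemma \ref{comm} and Theorem \ref{crit} finish the proof.

\section{Nonhomogeneous constraints}
We return to $r=1$, so that $\h=\wedge^2q^\perp$ for a unit vector $q$, and we allow all values of $\kappa$. The phase space is $\mathcal P\cong so(n)\times S^{n-1}$.

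\begin{thm}\label{nonhom}
Let $\I_{ij}=A_iA_j$, where at least four of the $A_i$ are distinct. Then the flow on $\mathcal P$ is neither integrable nor Hamiltonizable, although by \cite{FJ} its restriction to $\kappa=0$ is both.
\end{thm}

\noindent{\it Proof.} Let $A=\mathrm{diag}(A_1,\dots,A_n)$, with $A_1<A_2<A_3<A_4$ and $A_1A_2=1$. Keep $\Omega$, $W$, $\lambda_j$ and $\rho_j$ from Section 5, and let $q$ be any unit vector in $\Span(e_1,\dots,e_4)$.
Then $\D_t=q(t)\wedge\R^n$, where $q(t)=e^{-t\Omega}q$.

Again (\ref{VEK}) splits into a system on $W$ and two-dimensional systems, and $\B$ is positive definite on real vectors of $W$. For the system on $W$ we may assume that $n=4$. It has period $\pi$, because $e^{\pi J}$
commutes with $\I$ and equals $-1$ on $V$. We define $T_\pi$ as before.

{\it The period map.} For $q\in\Span(e_3,e_4)$ the system has constant coefficients. Its exponents are $0,0,\pm\lambda(q)$, where
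$$
\lambda(q)^2=\prod_{i=1,2}\Big(1-\frac1{A_i(Aq,q)}\Big)
$$
is not constant. If $T_\pi$ has the angles $\theta_1,\theta_2$, then $\Ad_{T_\pi}$ rotates the two ideals of $so(W)$ by $\theta_1\pm\theta_2$. Its traces on these ideals are therefore nonconstant analytic functions of $q\in S^3$.
So for almost every $q$, neither of the angles $\theta_1\pm\theta_2$ is a rational multiple of $\pi$.

{\it The local exponents.} For $\I Y=AYA$ one checks directly that
$$
R(t)Y=\frac{(A^{-1}Yq)\wedge q}{a},\qquad a=(Aq,q),\quad q=q(t).
$$
Let $q$ be close to $\Span(e_1,e_2)$. Then the zeros of $a(t)$ are simple. At such a zero, the image of the residue of $-RL$ lies in the plane of elements $q\wedge v$ with $v\perp q,Aq$. Using $L=(\I-1)J$ and
$\dot a=-2(Aq,\Omega q)$, we find that the residue acts on this plane by
$$
q\wedge v\ \longmapsto\ q\wedge\Big(\frac12\,v+\frac1{\dot a}\,A^{-1}\pr_{q^\perp}\Omega v\Big).
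$$
The form $(Av,v')$ is nondegenerate on this plane. The second term is the operator that is skew for this form and corresponds to $(\Omega v,v')/\dot a$. The skew form $(\Omega v,v')$ vanishes on $\Span(q,Aq)^\perp$ exactly
when the $e_3\wedge e_4$ component of $q\wedge Aq$ vanishes. That component is $(A_4-A_3)q_3q_4$.

So the local exponents are $0,0,\frac12\pm\delta$, where $\delta^2$ is analytic in $q$ and vanishes exactly when $q_3q_4=0$. For almost every $q$ near $\Span(e_1,e_2)$, the number $\delta$ is small and not rational. The Lie
algebra $\mathfrak l$ of $\overline{\Gamma|_W}$ then contains $so(\Pi)$, where $\Pi$ is the spectral plane of the local monodromy for the eigenvalues near $-1$.

{\it Conclusion.} For $q_3=q_4=0$, the system on $W$ is the sum of the systems (\ref{ves}) on $V_3$ and $V_4$. In this case $T_\pi$ has the distinct angles $\pi\rho_3,\pi\rho_4\in(0,\pi)$, and $\Pi$ is spanned by non-isotropic
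roots $b_3\in V_3$ and $b_4\in V_4$. So the generator $b_3\wedge b_4$ of $so(\Pi)$ has nonzero components in all four root spaces of the maximal torus containing $T_\pi$. This remains true for nearby $q$.

Choose such a $q$ that is generic in both of the above senses. The eigenvalues $e^{i(\pm\theta_1\pm\theta_2)}$ of $\Ad_{T_\pi}$ on the root spaces are distinct and differ from $1$. Since $T_\pi$ normalizes $\mathfrak l$, this algebra
contains all four root spaces, and so $\mathfrak l=so(W)$. Also, $T=T_\pi^4$ acts nontrivially on both ideals. Lemma \ref{comm} and Theorem \ref{crit} finish the proof.

\begin{remark}{\rm
Theorem \ref{nonhom} concerns structures that depend analytically on $\kappa$, as they do for $n=3$. There is also a statement for a single value. After rescaling $\Omega$, the steady rotations used above realize every $\kappa$ of
rank two up to conjugation, and for $n=4$ this means every $\kappa\ne0$. On each such level the monodromy group is not virtually abelian. So by \cite[Theorem 1]{AZ}, the complexified flow on that level is not meromorphically
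integrable.}
\end{remark}

\section*{Conclusion}
The variational equation of an LR system along a steady rotation has a reflection group as its monodromy. When this group is large, a single steady rotation rules out both integrability and Hamiltonization. We showed that this is
the generic situation for every nonholonomic pair $(G,H)$ other than the classical one, and that the energy and the invariants of the momentum are then the only analytic integrals. The special tensor of Fedorov and Jovanovi\'c meets
the same obstruction once the rank of the constraints is raised or their right-hand sides are allowed to be nonzero.

Our statements on real-analytic integrals use regularity at the zero section. They do not exclude integrals that are merely smooth, or invariant tori of KAM type.

Several questions remain. Do the flows of Theorem \ref{stiefel} have any analytic integral besides the known ones? What happens on $V(r,n)$ when only two or three of the $A_i$ are distinct? Does Theorem \ref{generic} extend to
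subspaces $\D$ whose complement is not a subalgebra? Lemma \ref{refl} does not use the fact that $\h$ is a subalgebra, but the construction of periodic steady rotations does.

\end{document}
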